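\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{asum}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Res}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Optimal decay rates and wave tails]{Optimal decay rates and wave tails on asymptotically Euclidean backgrounds}
\author{Claude}
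\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave, Schr\"odinger and Klein-Gordon flows for a metric converging to the Euclidean one like $|x|^{-\rho}$, possibly outside an obstacle. For every odd $n\ge3$ and every $\rho>0$, we prove that low frequency waves decay like $t^{1-n-\rho}$ inside the light cone, we compute the leading term, and we show that this rate is optimal. In all dimensions we obtain the optimal spatial weights, and we gain two logarithms outside a planar obstacle.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the exact rate of local decay of waves on odd dimensional asymptotically Euclidean backgrounds, and the exact weights needed in local decay estimates. We start from the flat case. Let $\one_r$ be the characteristic function of $B_r=\{|x|<r\}$. Between two such cutoffs, the free Schr\"odinger and Klein-Gordon flows on $\R^n$ decay like $t^{-n/2}$, while
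\begin{equation}\label{flat}
\Big\|\one_r\frac{\sin t\sqrt{-\Delta}}{\sqrt{-\Delta}}\one_r\Big\|\lesssim t^{1-n},
\qquad
\big\|\one_r\cos (t\sqrt{-\Delta})\one_r\big\|\lesssim t^{-n}.
\end{equation}
The bounds \eqref{flat} are sharp for even $n$. For odd $n\ge 3$, both operators vanish when $t>2r$, by the strong Huygens principle.

Bouclet and Burq \cite{BB} extended all these bounds, at low frequency, to long range perturbations and obstacles, removing the loss $t^\epsilon$ of \cite{BH12}. They use weights $\scal x^{-\nu}$, with $\nu>n+1$ for waves and $\nu>[n/2]+2$ for the other two flows. Their estimates do not depend on the parity of $n$, and they ask what survives of the Huygens principle.

Several partial answers are known when $n$ is odd and the perturbation is of size $|x|^{-\rho}$. Bony and H\"afner \cite{BH13} proved a decay $t^{-s}$ for $s<\rho-2$ ($s<\rho-1$ if $n=3$). Fahs and Royer \cite{FR}, following the work of Royer \cite{Ro} on the Schr\"odinger equation, improved the rates \eqref{flat} by $t^{-\rho_1}$ for any $\rho_1<\min(\rho,1)$. They allow a damping term but no obstacle. For $n=3$, and for more general Lorentzian metrics, Price's law $t^{-3}$ for $\rho=1$ is due to Tataru \cite{Ta}, and its leading term to Hintz \cite{Hi}. Still for $n=3$, the rate $t^{-2-\rho}$ for $\rho>1$ was obtained by Morgan \cite{Mo} and Morgan--Wunsch \cite{MW}, in general with a loss $t^\epsilon$, and by Looi \cite{Lo} without loss. In higher dimensions, precise tails are known when the coefficients have asymptotic expansions at infinity; see Guillarmou--Hassell--Sikora \cite{GHS} and Luk--Oh \cite{LO}.

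We show that the gain over \eqref{flat} is exactly $t^{-\rho}$. There is no restriction on the odd dimension $n$, on $\rho$, or on the obstacle, and there is no loss.

Our method is to truncate the perturbation at all dyadic radii $R\le t$. A truncated operator satisfies an approximate Huygens principle on the time scale $R$. To compare two consecutive truncations, we amplify their difference by a factor of order $R^\rho$, prove rapid decay uniformly along the resulting segment of operators, and interpolate in the parameter of this segment. No expansion of the resolvent is needed.

We use the framework of \cite{BB}. Let $n\ge2$, and let $\Omega=\R^n\setminus\K$ be connected, where $\K$ is a smooth compact obstacle, possibly empty.

\begin{asum}\label{A}
The operator $P$ is the Dirichlet realization, on $L^2(\Omega,\mu\,dx)$, of $-\mu^{-1}\dv(\mu g\nabla)$. Here $\mu>0$ and the real positive definite matrix $g=(g^{jk})$ are smooth on $\R^n$, and for some $\rho>0$
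$$m:=\mu-1\in S^{-\rho},\qquad h:=g-I\in S^{-\rho}.$$
\end{asum}

As usual, $b\in S^{s}$ means $\partial^\alpha b=O(\scal x^{s-|\alpha|})$ for all $\alpha$. We set
$$\rho_n=\begin{cases}\rho& n\text{ odd},\\0&n\text{ even},\end{cases}
\qquad
\ell(t)=\begin{cases}\log(2+t)& n=2\text{ and }\K\ne\emptyset,\\1&\text{otherwise}.\end{cases}$$
We write $\|\cdot\|$ for the $L^2$ norm and for the associated operator norm, and $\|B\|_\nu=\|\scal x^{-\nu}B\scal x^{-\nu}\|$. Assumption \ref{A} is in force throughout, and $F\in C_0^\infty(\R)$ is fixed.

\begin{theo}\label{weighted}
Let $\nu>n/2$. The following estimates hold for $t\ge1$.
\begin{itemize}
\item Wave decay:
\begin{align}
\Big\|F(P)\frac{\sin t\sqrt P}{\sqrt P}\Big\|_\nu&\lesssim t^{1-n-\rho_n}\ell(t)^{-2}+t^{-\nu},\label{sin}\\
\big\|F(P)\cos t\sqrt P\big\|_\nu&\lesssim t^{-n-\rho_n}\ell(t)^{-2}+t^{-\nu},\label{cos}\\
\big\|F(P)e^{it\sqrt P}\big\|_\nu&\lesssim t^{-n}\ell(t)^{-2}+t^{-\nu}.\label{half}
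\end{align}
\item Schr\"odinger and Klein-Gordon decay:
\begin{equation}\label{schr}
\big\|F(P)e^{itP}\big\|_\nu+\big\|F(P)e^{it\sqrt{P+1}}\big\|_\nu\lesssim t^{-n/2}\ell(t)^{-2}.
\end{equation}
\end{itemize}
\end{theo}

In Appendix \ref{opt} we show that, for every odd $n$, every $\rho>0$ and every obstacle, the first terms in \eqref{sin} and \eqref{cos} are attained by some Laplace--Beltrami operator. The terms $t^{-\nu}$ in these two estimates are necessary for every $P$, and \eqref{schr} fails for $\nu=n/2$. The rate $t^{-1}(\log t)^{-2}$ in \eqref{sin} is the one known for the flat metric outside a planar obstacle; see \cite{CDY} and its references.

Estimates \eqref{sin} and \eqref{cos} come from a pointwise bound. Let $K(t,x,y)$ be the kernel of $F(P)\sin(t\sqrt P)/\sqrt P$ with respect to $\mu(y)dy$. For $0<\delta<1$, let
$$\Gamma_\delta=\{(t,x,y)\ :\ t\ge1,\ |x|+|y|\le(1-\delta)t\}.$$
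This region is natural, since a wave scattered near the origin needs a time close to $|x|+|y|$ to go from $y$ to $x$.

\begin{theo}\label{pointwise}
For all $k\ge0$ and $\delta\in(0,1)$, we have on $\Gamma_\delta$
$$|\partial_t^kK(t,x,y)|\lesssim t^{1-n-k-\rho_n}\,\frac{\ell(|x|)\ell(|y|)}{\ell(t)^2}.$$
\end{theo}

We next give the leading term for odd $n$. Let $\Phi$ be the solution of $P\Phi=0$, $\Phi|_{\partial\Omega}=0$, with $\nabla\Phi\in L^2$ and $1-\Phi\in L^{2n/(n-2)}$. Then $0<\Phi\le1$ in $\Omega$, and $\Phi=1$ if there is no obstacle. Let $\T_Q(t,x,y)$ be the kernel of the first Born term on $\R^n$,
\begin{equation}\label{born}
\T_Q(t)=-\int_0^t\frac{\sin (t-s)\sqrt{-\Delta}}{\sqrt{-\Delta}}\,Q\,\frac{\sin s\sqrt{-\Delta}}{\sqrt{-\Delta}}\,ds,
\qquad Q=-\dv(h\nabla)+\tfrac12(\Delta m).
\end{equation}
Finally, let $\bar m(r)$ and $\bar h(r)$ be the averages of $m$ and of $hx\cdot x/|x|^2$ over $\{|x|=r\}$, and set
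$$D=-r\partial_r,\qquad \Pi(D)=D\prod_{j=1}^{(n-3)/2}(D+2j)(D-1-2j).$$

\begin{theo}\label{tail}
Let $n$ be odd. For all $k\ge0$ and $\delta\in(0,1)$ there is $\kappa>0$ such that, on $\Gamma_\delta$,
$$\partial_t^kK(t,x,y)=F(0)\Phi(x)\Phi(y)\,\partial_t^k\T_Q(t,x,y)+O(t^{1-n-k-\rho-\kappa}).$$
For bounded $x,y$, one can replace $\T_Q(t,x,y)$ by
\begin{equation}\label{explicit}
\T_Q(t,0,0)=-\frac{\pi|\mathbb S^{n-1}|}{2(2\pi)^n}\,t^{1-n}\,
\Big[\Pi(D)\Big((D-1)\bar m+\tfrac12(D-n)\bar h\Big)\Big]\Big(\frac t2\Big).
\end{equation}
\end{theo}

No smallness is assumed, and the coefficients need not have an asymptotic expansion. For $n=3$, the Schwarzschild values $\bar m=2M/r$ and $\bar h=-4M/r$ turn \eqref{explicit} into $-2M/(\pi t^3)$, as in Price's law \cite{Hi}. The idea that the Born approximation governs tails comes from the physics literature on radial potentials \cite{CLSY,BCR}. The positive roots of $\Pi$ correspond to the anomalously small tails found there.

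The cutoff $F(P)$ can be removed by means of the high frequency estimates of \cite{BB}, at the price of the endpoint weight.

\begin{coro}\label{nontrap}
Let $n$ be odd, and assume that all generalized geodesics escape to infinity, in the sense of the non-trapping condition of \cite{BB}. Then, for $t\ge1$,
$$\Big\|\frac{\sin t\sqrt P}{\sqrt P}\Big\|_\nu\lesssim t^{1-n-\rho}\quad(\nu>n-1+\rho),\qquad
\big\|\cos t\sqrt P\big\|_\nu\lesssim t^{-n-\rho}\quad(\nu>n+\rho).$$
\end{coro}

The paper is organized as follows. Section \ref{comm} proves a minimal velocity estimate, uniform in the frequency and in the operator. It relies on an estimate near the origin which is proved in Section \ref{unc}. Section \ref{res} contains two resolvent estimates. Theorems \ref{weighted} and \ref{pointwise} and Corollary \ref{nontrap} are proved in Section \ref{time}, and Theorem \ref{tail} in Section \ref{lead}.

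\section{Commutator estimates}\label{comm}

For coefficients $c=(\mu,a)$, with $a$ a real symmetric matrix, we consider the Dirichlet operators on $L^2(dx)$
$$L_c=-\dv(a\nabla),\qquad H_c=\mu^{-1/2}L_c\mu^{-1/2},\qquad W_c(t)=\frac{\sin t\sqrt{H_c}}{\sqrt{H_c}}.$$
We write $c_\flat=(1,I)$ and $c_P=(\mu,\mu g)$. The operator $H:=H_{c_P}$ equals $\mu^{1/2}P\mu^{-1/2}$, so it suffices to study $H$ and $W:=W_{c_P}$. Fix $\Lambda\ge2$ such that $c_P$ satisfies
\begin{equation}\label{ell}
\Lambda^{-1}\le\mu\le\Lambda,\qquad \Lambda^{-1}I\le a\le\Lambda I.
\end{equation}
We use two classical consequences of \eqref{ell}. First, the kernel of $\cos t\sqrt{H_c}$ is supported in $\{|x-y|\le\Lambda|t|\}$. Second, Nash's bound $\|e^{-tH_c}\|_{L^2\to L^\infty}\le Ct^{-n/4}$ (see \cite{Na} and \cite[Section 3]{BB}) and the spectral theorem give
\begin{equation}\label{nash}
\|b(s\sqrt{H_c})\|_{L^2\to L^\infty}\le C(n,\Lambda)\,s^{-n/2}\sup_\lambda\scal\lambda^n|b(\lambda)|,\qquad s>0.
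\end{equation}

\begin{defi}
Let $\eps\le1/2$ and $\K\subset B_{R_0}$. A family of coefficients, considered on $\Omega$ or on $\R^n$, is \emph{admissible} if it is bounded in $S^0$, satisfies \eqref{ell}, and satisfies
$$|c-c_\flat|+|x||\nabla c|\le\eps\qquad\text{for }|x|\ge R_0.$$
\end{defi}

No decay at infinity is required. For a frequency $\sigma>0$ we set
$$\Sigma=\sqrt{H_c}/\sigma,\qquad T=2(1+\Sigma^2)^{-1}.$$
Given $\eps,\eta>0$, we consider two situations:
\begin{itemize}
\item[(a)] $c$ ranges over an admissible family, and $\sigma\le\eta/R_0$;
\item[(b)] $c=c_P$ on $\Omega$, $R_0$ is so large that $c_P$ is admissible, and $\sigma\le\sigma_1$, where $\sigma_1$ is arbitrary and fixed.
\end{itemize}
All estimates below are uniform in $c$ and $\sigma$. The main result of this section is the following.

\begin{prop}\label{escape}
Let $\delta\in(0,1)$. There are $\eps,\eta>0$, depending only on $\delta,n,\Lambda$, such that the following holds in cases (a) and (b). Let $f$, supported in $[1/4,1]$, and $\psi$, real valued with $|\psi'|\ge v_0>0$, range over bounded subsets of $C^\infty([1/8,2])$. Then
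$$\|\one_{r_1}f(\Sigma)e^{i\tau\psi(\Sigma)}\one_{r_2}\|=O(\scal\tau^{-\infty})\qquad\text{if }\ \sigma(r_1+r_2)\le(1-\delta)v_0|\tau|.$$
\end{prop}

This is a minimal velocity estimate in the sense of Hunziker--Sigal--Soffer \cite{HSS}; see \cite{BH12} for an earlier use at low frequency. We give a full proof because uniformity is essential.

\begin{lemm}\label{smooth}
Let $c_\theta$ depend smoothly on $\theta$ in $L^\infty$ and be uniformly elliptic, and let $T_\theta$ be the corresponding operator. Then
$$\|\partial_\theta^jG(T_\theta)\|\le C_j\|G\|_{C^{j+2}([0,2])},$$
where $C_j$ depends only on the ellipticity and on the $L^\infty$ bounds of the $\partial_\theta^ic_\theta$, and not on $\sigma$. Moreover, $\|G(T)-G(T')\|\le C\|G\|_{C^3}\|T-T'\|$ for any self-adjoint $T,T'$ with spectra in $[0,2]$.
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{Tformula}
T=2\mu^{1/2}(\sigma^{-2}L_c+\mu)^{-1}\mu^{1/2}.
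\end{equation}
Equip $H_0^1$ with the norm $\|w\|_{(\sigma)}=(\sigma^{-2}\|\nabla w\|^2+\|w\|^2)^{1/2}$. The form of $\sigma^{-2}L_{c_\theta}+\mu_\theta$ is uniformly coercive, and all its $\theta$-derivatives are uniformly bounded. Hence the derivatives of $T_\theta$ are bounded. Now extend $G$ to a compactly supported function, write $G(T)=(2\pi)^{-1}\int\hat G(s)e^{isT}ds$, and use Duhamel's formula.
\end{proof}

Fix $\chi\in C_0^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. As in \cite{BB}, we cut off the generator of dilations at a distance of the order of the wavelength. Let
$$r_*=\max(\eta/\sigma,R_0),\qquad X=(1-\chi(x/r_*))x,\qquad iA=X\cdot\nabla+\tfrac12\dv X.$$
Thus $e^{i\theta A}u=J_\theta^{1/2}u\circ\varphi_\theta$, where $\varphi_\theta$ is the flow of $X$ and $J_\theta$ its Jacobian. We write $B^\theta=e^{i\theta A}Be^{-i\theta A}$ and $\dot B=\partial_\theta B^\theta|_{\theta=0}$. We call $B$ \emph{regular} if $B^\theta$ is smooth in norm, with uniformly bounded derivatives. A change of variables gives $H_c^\theta=H_{c_\theta}$, where
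$$\mu_\theta=J_\theta\,\mu\circ\varphi_\theta,\qquad a_\theta=J_\theta\,(d\varphi_\theta)^{-1}(a\circ\varphi_\theta)\,{}^t(d\varphi_\theta)^{-1}.$$
Since $\partial^\alpha X=O(|x|^{1-|\alpha|})$ uniformly in $r_*$, and $c$ is bounded in $S^0$, all $\theta$-derivatives of $c_\theta$ are bounded for $|\theta|\le1$. By Lemma \ref{smooth} and the group property, smooth functions of $T$ are regular.

\begin{lemm}[Mourre estimate]\label{mourre}
Let $0<\gamma<1/4$. There are $\eps\le\gamma$ and $\eta$, depending only on $\gamma,n,\Lambda$, such that in cases (a) and (b) we have, for some $\gamma'\in(0,\gamma]$,
$$E\dot TE\ge(1-\gamma)E,\qquad E=\one_{[1-\gamma',1+\gamma']}(\Sigma).$$
\end{lemm}

\begin{proof}
Let $u=Eu$ with $\|u\|=1$, and set $v=(1+\Sigma^2)^{-1}u$ and $w=\mu^{-1/2}v$. Differentiating \eqref{Tformula} gives
$$\tfrac12(\dot Tu,u)=\re\Big(\frac{\dot\mu}{\mu}\Sigma^2v,v\Big)-\sigma^{-2}\int\dot a\nabla w\cdot\overline{\nabla w}.$$
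For $|x|\ge2r_*$ we have $\dot\mu/\mu=n+O(\eps)$ and $\dot a=(n-2)a+O(\eps)$. Elsewhere these functions are bounded. Since $\sigma^{-2}\int a\nabla w\cdot\overline{\nabla w}=\|\Sigma v\|^2$, we obtain
\begin{equation}\label{mour}
(\dot Tu,u)=4\|\Sigma v\|^2+O\big(\eps+\|\one_{2r_*}v\|+\sigma^{-2}\|\one_{2r_*}\nabla w\|^2\big),
\end{equation}
with a constant depending only on $n$ and $\Lambda$. Now $4\|\Sigma v\|^2=1+O(\gamma')$, and the last two terms are small by Proposition \ref{small} below.
\end{proof}

\begin{lemm}\label{band}
Let $B$ be regular and $M\ge1$. There is an operator $B_M=B+O(M^{-\infty})$ such that:
\begin{itemize}
\item $\one_I(A)B_M\one_J(A)=0$ whenever $\operatorname{dist}(I,J)>M$;
\item $\theta\mapsto B_M^\theta$ is entire, and $B_M^{i/M}=B+\frac iM\dot B+O(M^{-2})$.
\end{itemize}
\end{lemm}

\begin{proof}
Take $k$ with $\hat k\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and let $B_M=\int B^{\theta/M}k(\theta)d\theta$. The first property follows from the support of $\hat k$. Next, $B_M^z=\int B^{\theta/M}k(\theta-Mz)d\theta$ is entire in $z$. Both expansions follow from Taylor's formula for $B^{\theta/M}$.
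\end{proof}

\begin{proof}[Proof of Proposition \ref{escape}]
Take $\gamma$ small compared with $\delta$ in Lemma \ref{mourre}. In expressions of the form $1\pm C\gamma$, the constant $C$ is absolute. Using a finite partition of unity, and replacing $\sigma$ by a smaller multiple on each piece, we may assume that $f$ is supported in $[1-\gamma'/2,1+\gamma'/2]$. Choose $f_0,f_1,f_2\in C_0^\infty((1-\gamma',1+\gamma');[0,1])$ with $f_0f=f$, $f_1f_0=f_0$ and $f_2f_1=f_1$.

\smallskip\noindent{\bf Step 1.} We claim that, for $j=0,1$ and $\varrho=\sigma r$ large,
\begin{equation}\label{loc}
\|\one_{|A|\ge(1+C\gamma)\varrho}f_j(\Sigma)\one_r\|=O(\varrho^{-\infty}).
\end{equation}
Let $\chi_r=\tilde\chi(\cdot/r)$, where $\tilde\chi\in C_0^\infty(B_{1+2\gamma};[0,1])$ equals $1$ on $B_{1+\gamma}$. The operator $G=\chi_rf_2(\Sigma)$ is regular. Let $U=f_j(\Sigma)\one_r$. Writing $f_j(\Sigma)$ as a superposition of the operators $\cos s\Sigma$, finite speed of propagation gives $GU=U+O(\varrho^{-\infty})$.

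On $\supp X$ the coefficients are $\eps$-close to $c_\flat$, and $|X|\le(1+2\gamma)r$ on $\supp\chi_r$. Since $\|\sqrt{H_c}f_2(\Sigma)\|\le(1+\gamma)\sigma$, we get $\|AG\|\le(1+C\gamma)\varrho+O(1)$. Hence $\|\one_{|A|\ge p}G\|\le1-\gamma$ for all $p\ge(1+C'\gamma)\varrho$. For such $p$, Lemma \ref{band} with $M=\sqrt\varrho$ yields
$$\|\one_{|A|\ge p+2M}U\|\le(1-\gamma)\|\one_{|A|\ge p}U\|+O(\varrho^{-\infty}).$$
Iterating $[\gamma\sqrt\varrho/2]$ times proves \eqref{loc}.

\smallskip\noindent{\bf Step 2.} We claim that
\begin{equation}\label{Tflow}
\|\one_{r_1}f_0(\Sigma)e^{isT}\one_{r_2}\|=O(\scal s^{-\infty})\qquad\text{if }\sigma(r_1+r_2)\le(1-\delta/2)|s|.
\end{equation}
By taking adjoints, we may assume that $s$ is large and positive. Let $M=\sqrt s$. By Lemma \ref{mourre} and the Cauchy--Schwarz inequality, there is $C_1>0$ such that $\dot T+C_1(1-f_2(\Sigma))\ge1-2\gamma$. Set
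$$Z=T+\frac{iC_1}M(1-f_2(\Sigma)).$$
Then $e^{isZ}$ is a contraction, and $f_0(\Sigma)e^{isT}=f_0(\Sigma)e^{isZ}f_1(\Sigma)$. By Lemma \ref{band} and Duhamel's formula, $e^{isZ}=e^{isZ_M}+O(s^{-\infty})$. The same lemma gives $\im Z_M^{i/M}\ge(1-3\gamma)/M$. Since $(e^{isZ_M})^z=e^{isZ_M^z}$ for complex $z$, conjugation by $e^{A/M}$ gives
$$\|\one_{|A|\le p_1}e^{isZ_M}\one_{|A|\le p_2}\|\le\exp\Big(\frac{p_1+p_2-(1-3\gamma)s}M\Big).$$
Take $p_j=(1+C\gamma)(\sigma r_j+\gamma s)$. For small $\gamma$ we have $p_1+p_2\le(1-4\gamma)s$, so the right hand side is at most $e^{-\gamma\sqrt s}$. Applying \eqref{loc} with $r=r_j+\gamma s/\sigma$ on both sides proves \eqref{Tflow}.

\smallskip\noindent{\bf Step 3.} On $\supp f_0$, $\Sigma$ is a smooth function of $T$ with derivative $-1+O(\gamma)$. Fourier inversion in $T$ gives
$$f(\Sigma)e^{i\tau\psi(\Sigma)}=\int G_\tau(s)f_0(\Sigma)e^{isT}ds,$$
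with $G_\tau$ bounded. By non-stationary phase, $G_\tau(s)=O(\scal\tau^{-\infty})$ for $|s|\le(1-C\gamma)v_0|\tau|$. For all other $s$, \eqref{Tflow} applies.
\end{proof}

\section{The uncertainty region}\label{unc}

We first complete the proof of Lemma \ref{mourre}.

\begin{prop}\label{small}
In \eqref{mour}, the quantity $\|\one_{2r_*}v\|+\sigma^{-2}\|\one_{2r_*}\nabla w\|^2$ is at most $C(n,\Lambda)/|\log\eta|$, provided $\eta$ is small and, in case (b), $\gamma'$ is small enough.
\end{prop}

\begin{proof}
Assume first that $r_*=\eta/\sigma$. By \eqref{nash}, $\|w\|_{L^\infty}\lesssim\sigma^{n/2}$ and $\|L_cw\|_{L^\infty}\lesssim\sigma^{2+n/2}$. In particular $\|\one_{2r_*}v\|\lesssim\eta^{n/2}$. Let $\zeta$ be equal to $1$ for $|x|\le2\eta/\sigma$, to $0$ for $|x|\ge\sqrt\eta/\sigma$, and affine in $\log|x|$ in between. Then $\|\nabla\zeta\|^2\lesssim\sigma^{2-n}/|\log\eta|$. Testing $L_cw$ against $\zeta^2w\in H_0^1$ gives
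$$\|\zeta\nabla w\|^2\lesssim\int|\nabla\zeta|^2|w|^2+\int\zeta^2|L_cw||w|\lesssim\sigma^2\big(|\log\eta|^{-1}+\eta^{n/2}\big).$$

There remains case (b) with $\eta/R_0\le\sigma\le\sigma_1$, where $r_*=R_0$. By elliptic regularity, $\one_{2R_0}\nabla^j\mu^{-1/2}\one_{[0,4\sigma_1^2]}(H)$ is compact for $j=0,1$. The operator $H$ has no positive eigenvalue (see \cite{KT}; recall that $\Omega$ is connected). Hence $E\to0$ strongly along any sequence with $\gamma'\to0$ and $\sigma$ convergent. Both terms therefore tend to $0$ with $\gamma'$, uniformly in $u$ and $\sigma$.
\end{proof}

The next lemma is the source of the logarithmic gain.

\begin{lemm}\label{log}
If $|b(\lambda)|\lesssim\scal\lambda^{-2n}$ and $s\gtrsim1$, then
$$|b(s\sqrt H)u(x)|\lesssim s^{-n/2}\frac{\ell(|x|)}{\ell(s)}\|u\|.$$
In particular, $\|\scal x^{-\nu}b(s\sqrt H)\|\lesssim s^{-n/2}\ell(s)^{-1}$ for $\nu>n/2$.
\end{lemm}

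\begin{proof}
By \eqref{nash}, we may assume that $n=2$, $\K\ne\emptyset$, $s$ is large and $|x|\le s$. Choose $R_1$ large, so that for $|x|\ge R_1$ we have $P(-|x|^2)\ge2$ and $P\Psi_0\ge0$, where $\Psi_0=\log|x|-|x|^{-\rho/2}$. Extend $\Psi_0$ smoothly to $B_{R_1}$.

Solve $P\Psi_1=1$ in $\Omega\cap B_{R_1}$, with $\Psi_1=0$ on $\partial\Omega$ and $\Psi_1=M$ on $\partial B_{R_1}$. By Hopf's lemma, the outward conormal derivative of $\Psi_1$ on $\partial B_{R_1}$ is positive for large $M$. Extended by $M$, the function $\Psi_1$ therefore satisfies $P\Psi_1\ge\one_{R_1}$ weakly. For large constants $C',C''$, the function $\Psi=\Psi_0+C'\Psi_1+C''$ satisfies $P\Psi\ge\one_{R_1}$ and $\Psi\asymp\ell(|x|)$.

Now let $\|u\|=1$ and $w=\mu^{-1/2}b(s\sqrt H)u$. By \eqref{nash}, $|w|\lesssim s^{-1}$ and $|Pw|\lesssim s^{-3}$. For $C_1$ and $s$ large, the function
$$Y=s^{-1}\big(C_1\Psi/\log s-|x|^2/s^2\big)$$
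satisfies $PY\ge s^{-3}$ in $\Omega\cap B_s$, $Y\ge0$ on $\partial\Omega$, and $Y\ge s^{-1}$ on $\partial B_s$. The maximum principle gives $|w|\lesssim Y$.
\end{proof}

We shall pass from $L^2$ bounds to pointwise bounds as follows. Fix a real even function $b_0$ with $\hat b_0\in C_0^\infty(-1,1)$ and $b_0(\lambda)=1+O(\lambda^{2n})$. Let $b_1=(1-b_0)/\lambda^{2n}$. Both functions are entire of exponential type at most $1$, and are $O(\scal\lambda^{-2n})$ on $\R$. Let $\omega_{j,x}$ be the kernel of $b_j(s\sqrt H)$ with first variable $x$. Finite speed of propagation and Lemma \ref{log} give
\begin{equation}\label{rows}
\supp\omega_{j,x}\subset\{|\cdot-x|\le\Lambda s\},\qquad\|\omega_{j,x}\|\lesssim s^{-n/2}\ell(|x|)/\ell(s).
\end{equation}
We have $1=b_0(s\sqrt H)+b_1(s\sqrt H)(s^2H)^n$ and $HW=-\partial_t^2W$. Therefore
\begin{equation}\label{repro}
\sqrt{\mu(x)\mu(y)}\,\partial_t^kK(t,x,y)=\sum_{i,j=0}^1(-s^2)^{n(i+j)}\big(F(H)\partial_t^{k+2n(i+j)}W(t)\,\omega_{j,y},\,\omega_{i,x}\big).
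\end{equation}

\section{Resolvent estimates}\label{res}

In this section $n$ is odd. The kernel of $\Res_\flat(z)=(-\Delta-z^2)^{-1}$, $\im z>0$, has the form
\begin{equation}\label{free}
e^{iz|x-y|}\sum_{j=0}^{(n-3)/2}\gamma_jz^j|x-y|^{j+2-n},
\end{equation}
and is therefore entire in $z$. The first result is a Huygens principle for compactly supported perturbations. The parametrix is of a classical type \cite{Va}. What matters here is that the constants are independent of the radius.

\begin{prop}\label{huygens}
There is $\kappa_0=\kappa_0(n,\Lambda)>0$ with the following property. Let $c$ satisfy \eqref{ell}, with $c=c_\flat$ outside $B_R\supset\K$. Let $\phi$ be even, supported in $[-\kappa_0,\kappa_0]$, and bounded in $C^\infty$. Then, for $t\ge R$ and $r_1+r_2\le(1-\delta)t$,
$$\|\one_{r_1}\phi(R\sqrt{H_c})\,\partial_t^kW_c(t)\one_{r_2}\|\le C_NR^{1-k}(R/t)^N,$$
where $C_N$ does not depend on $c$ or $R$.
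\end{prop}

\begin{proof}
The hypothesis \eqref{ell} is scale invariant, so we may take $R=1$. Let $\Res(z)=(H_c-z^2)^{-1}$. Choose $\chi_0,\chi_1\in C_0^\infty(B_3)$ with $\chi_0=1$ near $\overline{B_1}$ and $\chi_1=1$ near $\supp\chi_0$.

Let $u\in L^2(\Omega\cap B_4)$. By Hardy's inequality, the problem $L_cw=\mu^{1/2}u$ has a solution in $\dot H_0^1(\Omega)$ with $\|\nabla w\|+\|\one_4w\|\lesssim\|u\|$. Set
$$u_0=\mu^{1/2}w,\qquad u_1=-\Delta((1-\chi_0)u_0)=(1-\chi_0)u+[\Delta,\chi_0]u_0.$$
Then $u_1$ is supported in $\overline{B_4}$, $\|u_1\|\lesssim\|u\|$, and $\Res_\flat(0)u_1=(1-\chi_0)u_0$. A direct computation gives
$$(H_c-z^2)\big(\chi_1u_0+(1-\chi_1)\Res_\flat(z)u_1\big)=u+\mathcal E(z)u,$$
where
$$\mathcal E(z)u=-z^2\chi_1u_0+[\Delta,\chi_1]\big(\Res_\flat(z)-\Res_\flat(0)\big)u_1.$$
The operator $\mathcal E(z)$ on $L^2(\Omega\cap B_4)$ is entire, and $\|\mathcal E(z)\|\le C|z|$ for $|z|\le1$. So $1+\mathcal E(z)$ is invertible on a fixed disc $|z|<2\kappa_0$. For $\im z>0$ in this disc,
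$$\Res(z)\one_4=\chi_1M_0(z)+(1-\chi_1)\Res_\flat(z)\one_4M_1(z),$$
where $M_0$ and $M_1$ are holomorphic and bounded on the whole disc. For general data we use the identity
$$\Res(z)=(1-\chi_1)\Res_\flat(z)(1-\chi_0)+\Res(z)\one_4\big(\chi_1-[\Delta,\chi_1]\Res_\flat(z)(1-\chi_0)\big).$$
By \eqref{free}, $\one_{r_1}\Res(z)\one_{r_2}$ extends holomorphically to the disc, with norm at most $Ct^Ce^{(r_1+r_2)|\im z|}$.

By Stone's formula, the operator to be estimated is
$$\frac1{2\pi}\int_\R e^{-izt}(-iz)^k\phi(z)\,\one_{r_1}\big(\Res(z)-\Res(-z)\big)\one_{r_2}\,dz.$$
Replace $\phi$ by an almost analytic extension supported in the disc, and apply Stokes' formula in $\{\im z<0\}$. The norm is then at most $C_Nt^C\int_0^1y^Ne^{-\delta ty}dy=O(t^{C-N-1})$ for every $N$.
\end{proof}

The second result is only needed for Theorem \ref{tail}. Operators on $L^2(\Omega)$ are extended by $0$ to $L^2(\R^n)$, and we put $\beta=\min(\rho,1/4)$.

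\begin{prop}\label{compare}
Let $c$ on $\Omega$ and $c'$ on $\R^n$ satisfy \eqref{ell}. Assume that $|c-c'|\lesssim\scal x^{-\rho}$, and that $|c'-c_\flat|+|x||\nabla c'|\le\eps$ on $\R^n$, with $\eps=\eps(n)$ small. Then the corresponding operators satisfy $\|T-T'\|\lesssim\sigma^\beta$ for $\sigma\le1$.
\end{prop}

\begin{proof}
Let $\|u\|=1$, $w=\frac12\mu^{-1/2}Tu$ and $w'=\frac12\mu'^{-1/2}T'u$. By Hardy's inequality,
$$\|\Delta w'\|\le\|L_{c'}w'\|+C\eps\|\nabla^2w'\|.$$
Hence $\|\nabla^2w'\|\lesssim\sigma^2$, while $\|w'\|\lesssim1$. The inequalities $\||x|^{-s}v\|\lesssim\|(-\Delta)^{s/2}v\|$, valid for $0\le s<3/2$, now give
$$\||x|^{-\beta}\nabla w'\|+\||x|^{-1-\beta}w'\|\lesssim\sigma^{1+\beta},\qquad\||x|^{-\beta}v\|\lesssim\sigma^\beta\|v\|_{(\sigma)}\quad(v\in H^1).$$
Let $\mathfrak b$ and $\mathfrak b'$ be the forms of $\sigma^{-2}L_c+\mu$ and $\sigma^{-2}L_{c'}+\mu'$. Fix $\chi_*\in C_0^\infty$ equal to $1$ near $\K$. For $v\in H_0^1(\Omega)$,
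$$\mathfrak b(w-(1-\chi_*)w',v)=\big((\mu^{1/2}-\mu'^{1/2})u,v\big)+(\mathfrak b'-\mathfrak b)(w',v)+\mathfrak b(\chi_*w',v).$$
Each term on the right is $O(\sigma^\beta\|v\|_{(\sigma)})$. By coercivity, $\|w-(1-\chi_*)w'\|\lesssim\sigma^\beta$. Since $\chi_*w'$ and $(\mu^{1/2}-\mu'^{1/2})w'$ are also $O(\sigma^\beta)$, the result follows.
\end{proof}

\section{Time decay estimates}\label{time}

The core of the paper is the following $L^2$ estimate.

\begin{prop}\label{L2}
For $k\ge0$, $t\ge1$ and $r_1+r_2\le(1-\delta)t$,
$$\|\one_{r_1}F(H)\,\partial_t^kW(t)\one_{r_2}\|\lesssim t^{1-k-\rho_n}.$$
\end{prop}

\begin{proof}
We may assume that $t$ is large. Take $\eps,\eta$ as in Proposition \ref{escape}. Decreasing them, we may assume that $4\eta\le\kappa_0$ and that $\eps$ is small enough for Proposition \ref{compare}.

\smallskip\noindent{\bf Truncation and amplification.} Let
$$c_R=c_\flat+\chi(x/R)(c_P-c_\flat),\qquad c_\infty=c_P.$$
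For $R'\in\{2R,\infty\}$, the difference $e=c_{R'}-c_R$ is supported in $\{|x|\ge R\}$, and $R^\rho e$ is bounded in $S^0$. There is $C_0$ such that
$$|e|+|x||\nabla e|\le C_0R^{-\rho},\qquad|c_R-c_\flat|+|x||\nabla c_R|\le C_0|x|^{-\rho}.$$
Fix $R_0$ with $\K\subset B_{R_0}$ and $C_0R_0^{-\rho}\le\eps/2$. For $R\in2^{\N}R_0$, put $\theta_R=2C_0R^{-\rho}/\eps\le1$. Then the coefficients
\begin{equation}\label{path}
c(\theta)=c_R+\frac{\theta}{\theta_R}(c_{R'}-c_R),\qquad0\le\theta\le1,
\end{equation}
form an admissible family as $R$, $R'$ and $\theta$ vary. The derivative $\partial_\theta c(\theta)$ is uniformly bounded, and the path reaches $c_{R'}$ already at $\theta=\theta_R$.

\smallskip\noindent{\bf Frequency decomposition.} Let $\phi\in C_0^\infty(-1,1)$ be even and equal to $1$ on $[-1/2,1/2]$, and let $f=\phi-\phi(2\,\cdot)$. Put $\sigma_R=\eta/R$, $\sigma_0=\eta/R_0$ and $\tau=\sigma t$. Define
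\begin{align*}
\W[c]&=\one_{r_1}F(H_c)\phi(\sqrt{H_c}/\sigma_0)\,\partial_t^kW_c(t)\one_{r_2},\\
\B_\sigma[c]&=\sigma^{1-k}\one_{r_1}F(H_c)f(\Sigma)\,\partial_t^kW_c(t)\one_{r_2},
\end{align*}
and define $\B^0_\sigma[c]$ like $\B_\sigma[c]$, with $\phi$ instead of $f$. For every $R\in2^{\N}R_0$,
\begin{equation}\label{blocks}
\W=\sigma_R^{k-1}\B^0_{\sigma_R}+\sum_{\sigma_R<\sigma\le\sigma_0}\sigma^{k-1}\B_\sigma,
\end{equation}
where the sum is over $\sigma\in2^{-\N}\sigma_0$.

By Proposition \ref{escape}(b), the finitely many dyadic frequencies above $\sigma_0$ contribute $O(t^{-\infty})$. It is thus enough to estimate $\W[c_P]$. Each block has the form $\one_{r_1}G(T)\one_{r_2}$ with $\|G\|_{C^j}\lesssim\scal\tau^{2j+1}$. By Proposition \ref{escape}(a), $\B_\sigma[c]=O(\scal\tau^{-\infty})$ for admissible $c$. Taking $R\in(t/2,t]$ in \eqref{blocks}, we get $\|\W[c_P]\|\lesssim t^{1-k}$. This settles the case of even $n$.

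\smallskip\noindent{\bf Interpolation.} Let $n$ be odd. By Proposition \ref{huygens}, we also have $\B^0_{\sigma_R}[c]=O(\scal\tau^{-\infty})$ whenever $c=c_\flat$ outside $B_{4R}$. In particular,
\begin{equation}\label{trunc}
\|\W[c_R]\|\le C_NR^{1-k}(R/t)^N,\qquad R\le t.
\end{equation}
Along the path \eqref{path}, Lemma \ref{smooth} shows that every $\theta$-derivative of a block is bounded by a power of $\scal\tau$. We use Landau's inequality on $[0,1]$,
\begin{equation}\label{landau}
\sup\|Y'\|\le C\Big(\sup\|Y\|+\big(\sup\|Y\|\,\sup\|Y''\|\big)^{1/2}\Big).
\end{equation}
Applied repeatedly, it shows that if a block is $O(\scal\tau^{-\infty})$ along a path, then so are all its $\theta$-derivatives.

When $R'=2R\le2t$, the whole path is flat outside $B_{4R}$, so this applies to every block in \eqref{blocks}. Integrating over $[0,\theta_R]$, we obtain
$$\|\W[c_{2R}]-\W[c_R]\|\le C_NR^{-\rho}R^{1-k}(R/t)^N.$$
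When $R'=\infty$ and $R\in(t/2,t]$, the lowest block has $\tau\asymp1$, so its derivatives are bounded. The same argument then gives
$$\|\W[c_P]-\W[c_R]\|\lesssim t^{1-k-\rho}.$$
Finally, $\W[c_{R_0}]=O(t^{-\infty})$ by \eqref{trunc}. Summing over dyadic $R\le t$, with $N>k+\rho$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Use \eqref{repro} with $s=\delta t/(4\Lambda)$. Apply Proposition \ref{L2} with $r_1=|x|+\Lambda s$, $r_2=|y|+\Lambda s$, and $\delta/2$ in place of $\delta$. By \eqref{rows}, each of the four terms satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $k\in\{0,1\}$. Since $\scal x^{-\nu}\ell(|x|)\in L^2$, Theorem \ref{pointwise} gives
$$\|\one_{t/4}F(H)\partial_t^kW(t)\one_{t/4}\|_\nu\lesssim t^{1-n-k-\rho_n}\ell(t)^{-2}.$$
In the remaining terms, one of the two weights is $O(t^{-\nu})$. By Lemma \ref{log} and a dyadic decomposition stopped at $\sigma\asymp1/t$,
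$$\|\scal x^{-\nu}F(H)\partial_t^kW(t)\|\lesssim\sum_{1/t\lesssim\sigma\lesssim1}\sigma^{k-1+n/2}.$$
This sum is bounded unless $(n,k)=(2,0)$. In that case it is $O(\log t)$, and $t^{-\nu}\log t\lesssim t^{-1}\ell(t)^{-2}$ because $\nu>1$. This proves \eqref{sin} and \eqref{cos}.

Now let $U$ be one of the flows $e^{it\sqrt H}$, $e^{itH}$, $e^{it\sqrt{H+1}}$. Let $p=1$ for the first one and $p=2$ for the other two. Up to a constant of modulus one, $U=e^{i\tau\psi(\Sigma)}$, where $\tau=\sigma^pt$ and, respectively,
$$\psi(\lambda)=\lambda,\qquad\lambda^2,\qquad\sigma^{-2}\big(\sqrt{1+\sigma^2\lambda^2}-1\big).$$
These phases satisfy the hypotheses of Proposition \ref{escape} for $\sigma\lesssim1$. By Lemma \ref{log}, applied on both sides, the frequencies $\lesssim t^{-1/p}$ contribute $O(t^{-n/p}\ell(t)^{-2})$.

For dyadic $\sigma\ge t^{-1/p}$, write $F(H)f(\Sigma)=b(\Sigma)\tilde f(\Sigma)b(\Sigma)$. Here $b=b_0(s_1\cdot)$, with $s_1$ so small that $b\ge1/2$ on $[0,1]$. Let $r=v_0\tau/(8\sigma)$. For large $\tau$, the operator $b(\Sigma)$ enlarges supports by less than $r$. Lemma \ref{log} and Proposition \ref{escape} then give
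$$\|\one_rF(H)f(\Sigma)U\one_r\|_\nu\le\|\scal x^{-\nu}b(\Sigma)\|^2\,\|\one_{2r}\tilde f(\Sigma)U\one_{2r}\|\lesssim\sigma^n\ell(1/\sigma)^{-2}\tau^{-N}.$$
For bounded $\tau$, the last bound follows from Lemma \ref{log} alone. Since $\ell(t)\lesssim\ell(1/\sigma)\log(2+\tau)$, these terms sum to $O(t^{-n/p}\ell(t)^{-2})$.

The terms containing $1-\one_r$ are $O(\sigma^{n/2}r^{-\nu})$. If $p=1$, they sum to $O(t^{-\nu})$. If $p=2$, they sum to $O(t^{-\nu/2-n/4})$, which is $O(t^{-n/2}\ell(t)^{-2})$. This proves \eqref{half} and \eqref{schr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nontrap}]
Under the non-trapping condition, it is shown in \cite[Sections 6 and 7]{BB} that, for a suitable $F$ equal to $1$ near $0$,
\begin{equation}\label{high}
\|(1-F)(P)P^{-j/2}e^{\pm it\sqrt P}\|_\nu\lesssim t^{-\nu'},\qquad j=0,1,\quad0<\nu'<\nu.
\end{equation}
It suffices to add this to \eqref{sin} and \eqref{cos}.
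\end{proof}

\section{The leading term in odd dimensions}\label{lead}

Let $n$ be odd. We define $\T_{Q'}$ by \eqref{born} for any second order differential operator $Q'$.

\begin{lemm}\label{bornlemma}
Assume that the coefficient of $\partial^\alpha$ in $Q'$ belongs to $S^{-\rho-2+|\alpha|}$. On $\Gamma_\delta$, the kernel $\T_{Q'}(t,x,y)$ is smooth and depends only on the coefficients in $\{\delta t/4<|z|<2t\}$. Moreover,
$$|\partial_{t,x,y}^\alpha\T_{Q'}(t,x,y)|\lesssim t^{1-n-\rho-|\alpha|}.$$
\end{lemm}

\begin{proof}
The Fourier--Laplace transform of $\T_{Q'}$ is $-\Res_\flat Q'\Res_\flat$. By \eqref{free}, the kernel is a finite sum of terms
\begin{equation}\label{ellipsoid}
\partial_t^j\int\delta_0(t-|x-z|-|z-y|)\,q_j(x,y,z)\,dz.
\end{equation}
Here $q_j$ is linear in the coefficients of $Q'$ at $z$, and is smooth for $z\ne x,y$. On the ellipsoid $|x-z|+|z-y|=t$, the quantities $|z|$, $|z-x|$ and $|z-y|$ all lie in $[\delta t/2,t]$. The gradient in $z$ of $|x-z|+|z-y|$ does not vanish there, since $|x-y|<t$. So for $t=1$, the kernel and its derivatives are bounded by $C^N$ norms of the coefficients on a fixed annulus. The general case follows by scaling: the kernel scales like $t^{1-n}$, and the rescaled coefficients are $O(t^{-\rho})$.
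\end{proof}

\begin{prop}\label{L2tail}
There is $\kappa>0$ such that, for large $t$ and $r_1+r_2\le(1-\delta)t$,
$$\|\one_{r_1}\big(F(H)W(t)-F(0)\T_Q(t)\big)\one_{r_2}\|\lesssim t^{1-\rho-\kappa}.$$
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition \ref{L2}, with $k=0$. Choose $R\asymp t^{1-\alpha}$, where $0<\alpha<1/2$ and $\alpha\rho<\beta/4$. Let $e=c_P-c_R$, and define
$$Y(\theta)=\W[c_R+\theta e/\theta_R]\ \text{ on }\Omega,\qquad Y_\flat(\theta)=\W[c_\flat+\theta e/\theta_R]\ \text{ on }\R^n.$$
Both paths are admissible. Decompose $Y$ and $Y_\flat$ as in \eqref{blocks}, with lowest frequency $\asymp1/t$. As before, $Y$, $Y_\flat$ and their first two derivatives are $O(t)$.

By Proposition \ref{compare} and Lemma \ref{smooth}, corresponding blocks of $Y$ and $Y_\flat$ differ by $O(\sigma^\beta\scal\tau^7)$. (The functions $G$ involved vanish near $0$, so they are compatible with extension by zero.) These blocks are also $O(\scal\tau^{-\infty})$. Taking the geometric mean of the two bounds and summing, we get $\|Y-Y_\flat\|\lesssim t^{1-\beta/2}$. By \eqref{landau}, $\|Y'(0)-Y_\flat'(0)\|\lesssim t^{1-\beta/4}$.

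Since $Y(0)=O(t^{-\infty})$ by \eqref{trunc}, Taylor's formula gives
$$\W[c_P]=Y(\theta_R)=\theta_RY_\flat'(0)+O\big(t^{1-\beta/4}R^{-\rho}+tR^{-2\rho}\big).$$
By the choice of $\alpha$, the error is $O(t^{1-\rho-\kappa})$ for some $\kappa>0$.

It remains to identify $\theta_RY_\flat'(0)$. Let $Q_R$ be the derivative of $c\mapsto H_c$ at $c_\flat$ in the direction $e$. Let $\check F$ be the even Schwartz function with Fourier transform $F(\lambda^2)\phi(\lambda/\sigma_0)$, so that $\int\check F=F(0)$. By Duhamel's formula,
$$\theta_RY_\flat'(0)=\int\check F(s)\,\one_{r_1}\T_{Q_R}(t-s)\one_{r_2}\,ds.$$
The free propagator gains one derivative, so $\|\T_{Q_R}(t')\|\lesssim\scal{t'}^3$. Hence the region $|s|\ge\sqrt t$ contributes $O(t^{-\infty})$. For $|x|\ge2R$, we have $Q_R=Q-\dv(mh\nabla)$, and $mh\in S^{-2\rho}$. Thus, for $|s|\le\sqrt t$, $|x|\le r_1$ and $|y|\le r_2$, Lemma \ref{bornlemma} gives
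$$\T_{Q_R}(t-s,x,y)=\T_Q(t,x,y)+O\big(t^{1-n-2\rho}+|s|t^{-n-\rho}\big).$$
Taking Hilbert--Schmidt norms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
We may assume that $t$ is large. Use \eqref{repro} with $k=0$ and $s=t^{1-\alpha}$, where $\alpha=\kappa/(2n)$ and $\kappa<1$ is given by Proposition \ref{L2tail} with $\delta/2$ in place of $\delta$. By Proposition \ref{L2}, the terms with $i+j\ge1$ are $O((s/t)^nt^{1-n-\rho})$. In the remaining term, we may replace $F(H)W(t)$ by $F(0)\T_Q(t)$, with an error $O(s^{-n}t^{1-\rho-\kappa})=O(t^{1-n-\rho-\kappa/2})$.

By \eqref{rows}, $\|\omega_{0,x}\|_{L^1}\lesssim1$. So Lemma \ref{bornlemma} gives
$$(\T_Q(t)\omega_{0,y},\omega_{0,x})=\T_Q(t,x,y)\int\omega_{0,x}\int\omega_{0,y}+O(st^{-n-\rho}).$$
The function $\mu^{1/2}\Phi$ is a stationary solution of the Dirichlet wave equation for $H$. Finite speed of propagation and $b_0(0)=1$ give $\int\omega_{0,x}\,\mu^{1/2}\Phi=\mu(x)^{1/2}\Phi(x)$. On any ball of radius $\Lambda s$, the $L^2$ norm of $1-\mu^{1/2}\Phi$ is $O(s^{n/2-\beta})$, because $m\in S^{-\rho}$ and $1-\Phi\in L^{2n/(n-2)}$. Therefore
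$$\int\omega_{0,x}=\mu(x)^{1/2}\Phi(x)+O(s^{-\beta}).$$
This proves the expansion for $k=0$.

By Theorem \ref{pointwise} and Lemma \ref{bornlemma}, the $j$-th time derivative of the remainder is $O(t^{1-n-j-\rho})$ for every $j$. Repeated use of \eqref{landau}, rescaled to $[t,2t]$, gives the expansion for all $k$. For bounded $x,y$, Lemma \ref{bornlemma} allows us to replace $(x,y)$ by $(0,0)$ in $\T_Q$.

We finally prove \eqref{explicit}. For $x=y=0$, the ellipsoid in \eqref{ellipsoid} is the sphere $|z|=t/2$, and the free resolvent kernel is radial. By scaling, there are polynomials $\Pi_1,\Pi_2$ such that
$$\T_Q(t,0,0)=t^{1-n}\big[\Pi_1(D)\bar m+\Pi_2(D)\bar h\big](t/2).$$
To determine them, we may assume that $\bar m$ and $\bar h$ are multiples of $r^j$, with $j$ a large even integer.

Let $q=n/2-1$, and let $u(r)=(2\pi)^{-n/2}(\lambda/r)^qK_q(\lambda r)$ be the Green function of $-\Delta+\lambda^2$, where $K_q$ is the Macdonald function. Then
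$$\int_0^\infty e^{-\lambda t}\T_Q(t,0,0)\,dt=-\int_{\R^n}\Big(\bar h\,u'^2+\tfrac12(\Delta\bar m)u^2\Big)dx.$$
The equation for $u$ gives
$$u'^2+\lambda^2u^2=\tfrac12\Delta(u^2),\qquad(u'^2-\lambda^2u^2)'=-\frac{2(n-1)}ru'^2.$$
Write $\bar h=2\xi'$ with $\xi(0)=0$, and integrate by parts. The Laplace transform becomes $-\frac12\int(\Delta\Theta)u^2dx$, where
$$\Theta=\bar m+\xi'+\frac{n-1}r\xi,\qquad(D-1)\Theta=(D-1)\bar m+\tfrac12(D-n)\bar h.$$
For $\Theta=r^j$, we use $\Delta r^j=j(j+n-2)r^{j-2}$ and the classical formula \cite[6.576.4]{GR}
$$\int_0^\infty K_q(r)^2r^{j-1}dr=\frac{\sqrt\pi}4\,\frac{\Gamma(\frac j2)\Gamma(\frac j2+q)\Gamma(\frac j2-q)}{\Gamma(\frac{j+1}2)}.$$
The inverse Laplace transform of $\lambda^{2q-j}$ is $t^{j+1-n}/\Gamma(j-2q)$. The duplication formula then yields
$$\T_Q(t,0,0)=-\frac{\pi|\mathbb S^{n-1}|}{2(2\pi)^n}\,t^{1-n}\Big(\frac t2\Big)^j\prod_{i=0}^{(n-3)/2}(j-2i)(j+1+2i).$$
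Since $Dr^j=-jr^j$, this is \eqref{explicit}.
\end{proof}

\appendix
\section{Optimality of the estimates}\label{opt}

\noindent{\bf The rates in odd dimensions.} Let $n$ be odd, and let $\rho>0$ and $\K$ be arbitrary. Assume that $F(0)\ne0$. For $0<\epsilon<1$, take
$$h_0=\epsilon\re\scal x^{-\rho+i},\qquad g=(1+h_0)I,\qquad\mu=(1+h_0)^{-n/2}.$$
Then $P$ is the Laplace--Beltrami operator of a conformally flat metric, and
$$(D-1)\bar m+\tfrac12(D-n)\bar h=-\tfrac{n-1}2Dh_0\quad\text{modulo symbols of order }-2\rho.$$
We have $Dr^{-\rho+i}=(\rho-i)r^{-\rho+i}$, and all the roots of $\Pi$ are real. So Theorem \ref{tail} gives, locally uniformly in $x,y$,
$$\partial_t^kK(t,x,y)=F(0)\Phi(x)\Phi(y)\,t^{1-n-k-\rho}\big(\re(C_kt^i)+o(1)\big),\qquad C_k\ne0.$$
Since $\Phi>0$, the rates in \eqref{sin} and \eqref{cos} cannot be improved, even with compactly supported weights. If $\K=\emptyset$ and $\epsilon$ is small, the metric is non-trapping, because $x\cdot\xi$ increases at least linearly along geodesics. By \eqref{high}, the rates of Corollary \ref{nontrap} are then optimal too. In particular, fast decay fails in every odd dimension and for every $\rho$.

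\smallskip\noindent{\bf The weights for waves.} Let $P$ be arbitrary with $F(P)\ne0$, and choose $u\in C_0^\infty(\Omega)$ with $F(H)u\ne0$. Let $v(t)=F(H)\partial_t^kW(t)u$, with $k\in\{0,1\}$. By the spectral theorem, the time averages of $\|v(t)\|^2$ have a positive lower limit. The operator $F(H)$ acts as a convolution in time with a Schwartz function. Hence finite speed of propagation gives $\|(1-\one_{2\Lambda t})v(t)\|=O(t^{-\infty})$. It follows that
$$\limsup_{t\to\infty}\,t^\nu\|\scal x^{-\nu}v(t)\|>0.$$
So the terms $t^{-\nu}$ in \eqref{sin} and \eqref{cos} are necessary.

\smallskip\noindent{\bf The weights for Schr\"odinger and Klein-Gordon.} Take $P=-\Delta$ on $\R^n$ and $F(0)\ne0$. By stationary phase, for $|x|,|y|\le\epsilon\sqrt t$, both kernels in \eqref{schr} equal $C(t)t^{-n/2}(1+O(\epsilon)+o(1))$, where $|C(t)|$ is a positive constant. Test against $\scal x^{-n/2}\one_{\epsilon\sqrt t}$, whose squared norm is comparable to $\log t$. For $\nu=n/2$, both norms in \eqref{schr} are then at least of order $t^{-n/2}\log t$.

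\begin{thebibliography}{99}
\bibitem{BCR} P. Bizo\'n, T. Chmaj, A. Rostworowski, \emph{Anomalously small wave tails in higher dimensions}, arXiv:0708.1769.
\bibitem{BH12} J.-F. Bony, D. H\"afner, \emph{Local energy decay for several evolution equations on asymptotically Euclidean manifolds}, arXiv:1008.2357.
\bibitem{BH13} J.-F. Bony, D. H\"afner, \emph{Improved local energy decay for the wave equation on asymptotically Euclidean odd dimensional manifolds in the short range case}, arXiv:1107.5251.
\bibitem{BB} J.-M. Bouclet, N. Burq, \emph{Sharp resolvent and time decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. 170 (2021); arXiv:1810.01711.
\bibitem{CLSY} E. S. C. Ching, P. T. Leung, W. M. Suen, K. Young, \emph{Late time tail of wave propagation on curved spacetime}, arXiv:gr-qc/9410044.
\bibitem{CDY} T. J. Christiansen, K. Datchev, M. Yang, \emph{From resolvent expansions at zero to long time wave expansions}, arXiv:2408.03234.
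\bibitem{FR} R. Fahs, J. Royer, \emph{Local decay and asymptotic profile for the damped wave equation in the asymptotically Euclidean setting}, arXiv:2501.17056.
\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, Academic Press.
\bibitem{GHS} C. Guillarmou, A. Hassell, A. Sikora, \emph{Resolvent at low energy III: the spectral measure}, arXiv:1009.3084.
\bibitem{Hi} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, arXiv:2004.01664.
\bibitem{HSS} W. Hunziker, I. M. Sigal, A. Soffer, \emph{Minimal escape velocities}, arXiv:math-ph/0002013.
\bibitem{KT} H. Koch, D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006).
\bibitem{Lo} S.-Z. Looi, \emph{Pointwise decay for the wave equation on nonstationary spacetimes}, J. Math. Anal. Appl., article 126939.
\bibitem{LO} J. Luk, S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.
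\bibitem{Mo} K. Morgan, \emph{The effect of metric behavior at spatial infinity on pointwise wave decay in the asymptotically flat stationary setting}, arXiv:2006.11324.
\bibitem{MW} K. Morgan, J. Wunsch, \emph{Generalized Price's law on fractional-order asymptotically flat stationary spacetimes}, arXiv:2105.02305.
\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{Ro} J. Royer, \emph{Low frequency asymptotics and local energy decay for the Schr\"odinger equation}, arXiv:2110.08081.
\bibitem{Ta} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013).
\bibitem{Va} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.
\end{thebibliography}

\end{document}
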